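# A quasi-polynomial thermodynamic uncertainty relation for coherently driven open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherence lets a thermal machine deliver a more precise current than any classical jump process with the same dissipation, and this advantage has no dimension-independent limit. We ask how large it can be in a given dimension N. For every Lindblad system with paired thermal jumps, we prove that the uncertainty product of each dissipation channel is at least exp[−C(log N)²], with an absolute constant C. The bound holds for arbitrary driving, at any finite temperatures and for any number of channels. It involves no quantity besides the current, its fluctuations, the entropy production and N. The minimal uncertainty product is therefore positive in every dimension and cannot decay exponentially in any power of N.

## 1. Introduction

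A small machine that runs in a steady state pays for the regularity of its output with entropy. Let j be a mean current, d the rate at which the variance of the integrated current grows, and σ the total entropy production rate. Classical Markov jump processes with local detailed balance obey the thermodynamic uncertainty relation [1, 2]

$$\mathcal P\equiv\frac{\sigma d}{j^2}\ge2 .\tag{1}$$

We set ħ = k_B = 1 throughout.

Coherent driving breaks this bound. Menczel, Loisa, Brandner and Flindt [3] introduced the infimum $\mathcal P^N_{\min}$ of the product over N-level Lindblad systems. They obtained the numerical values 1.25, 0.47 and 0.26 for N = 2, 3 and 4, conjectured that the infimum tends to zero, and called for a general theory of these lower bounds. Yao [4] has since proved the conjecture using fermion chains, a setting also studied in Ref. [5]. The analysis of a ring clock [6] indicates that the product can even fall as a power of N.

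Less is known about lower bounds. Yao gives one for noninteracting chains and notes that none is known for the full class [4]. Other quantum uncertainty relations contain additional dynamical quantities [7, 8] or concern coherent conductors [9]. The dimension bound of Yang and Renner [10] limits the sharpness of a single tick of a clock. It does not control d, which negative correlations between ticks can reduce.

In this paper, we prove that every system in the class of Ref. [3] satisfies

$$\boxed{\;\frac{\sigma d}{j^2}\ge \mathrm e^{-C(\log N)^2}\quad\text{and}\quad\frac{d}{|j|}\ge \mathrm e^{-C(\log N)^2}\;}\tag{2}$$

for N ≥ 2, where C is an absolute constant.

Section 2 introduces our strategy through two examples. In Sec. 3, we derive Eq. (2) from two estimates on the counting statistics, and Sec. 4 discusses what remains open. The two estimates are proved in Appendices A and B.

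## 2. Physical Examples

We observe the net count $x_t$ of a channel up to an independent random time T, which is exponentially distributed with rate γ. Our central object is the characteristic function of the deviation from the mean drift,

$$\varphi(s)\equiv\langle \mathrm e^{isy}\rangle,\qquad y\equiv x_T-jT .\tag{3}$$

As in the classical theory of concentration functions [11], the average of |φ|² over |s| ≤ S measures how strongly y is concentrated on the scale 1/S.

### 2.1. Biased Random Walk

For a random walk, $\varphi(s)\approx(1+ds^2/2\gamma)^{-1}$ at small s. This peak has width $\sqrt{\gamma/d}$. For γ = σ, the relation (1) says that the width is at most of order σ/|j|. An uncertainty relation thus follows from a lower bound on the width in terms of d and an upper bound in terms of σ.

### 2.2. Undriven Spin

An undriven two-level system in a single bath emits and absorbs quanta in alternation. Hence j = d = 0, although $x_T$ fluctuates between −1, 0 and 1. The long-time variance therefore does not bound the variance at finite times, and φ need not stay close to one. Still, the average of |φ|² over a period is at least 1/3. It is this weaker form of concentration that extends to all finite quantum systems.

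## 3. Bounding the Uncertainty Product

### 3.1. General Setup

We consider the Lindblad equation $\partial_t\rho_t=\mathsf L_0\rho_t$ in dimension at most N. With a counting field s, its generator is

$$\mathsf L_s\rho=-i[H,\rho]+\sum_k\Big(\mathrm e^{is\nu_k}L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).\tag{4}$$

The Hamiltonian is arbitrary. The finitely many jump operators come in pairs $(k,\bar k)$ with

$$L_{\bar k}=\mathrm e^{-A_k/2}L_k^\dagger,\qquad A_{\bar k}=-A_k,\qquad \nu_{\bar k}=-\nu_k\in\{0,\pm1\}.$$

The class of Ref. [3] is the case in which one pair is counted and $A_k=\log[(n_k+1)/n_k]$ for the emission jumps, with Bose–Einstein factors $0<n_k<\infty$.

We assume a unique stationary state ρ. The eigenvalue of $\mathsf L_s$ that vanishes at s = 0 is then simple and equals $ijs-ds^2/2+O(s^3)$.

Stationarity makes the kernel of ρ invariant under every $L_k^\dagger$. By the pairing, it is invariant under every $L_k$, and then also under H. We may thus restrict the system to the support of ρ and take ρ invertible.

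Let $p_a=\mathrm e^{u_a}$ be the eigenvalues of ρ, and put

$$m_{kab}\equiv p_b+\mathrm e^{-A_k}p_a,\qquad f_{kab}\equiv A_k+u_b-u_a .$$

Using $\operatorname{tr}[(\log\rho)\,\mathsf L_0\rho]=0$ and symmetrizing under $(k,a,b)\to(\bar k,b,a)$ gives the standard expression

$$\sigma\equiv\sum_kA_k\operatorname{tr}[L_k\rho L_k^\dagger]=\frac12\sum_{k,a,b}|(L_k)_{ab}|^2\,m_{kab}\,f_{kab}\tanh\frac{f_{kab}}2 .\tag{5}$$

We assume j ≠ 0, which by Eq. (5) forces σ > 0. The arguments below remain valid if d is replaced by any larger number, so we may also take d > 0.

Our result rests on two statements about the stationary process.

**Concentration** (Appendix A). *There is a number $\Theta=N^{O(\log N)}\ge1$, depending only on N, such that for every γ > 0,*

$$\int_{-S}^S|\varphi(s)|^2\,\mathrm ds\ge\frac S\Theta\qquad\text{whenever}\qquad 0<S\le\frac1\Theta\sqrt{\frac\gamma d}.\tag{6}$$

**Spreading** (Appendix B). *Let γ ≥ σ, 0 < S ≤ 1, |j|S² ≤ γ and 0 < η ≤ 1. Then*

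$$\int_{-S}^S|\varphi(s)|^2\,\mathrm ds\ge\eta S\qquad\text{implies}\qquad|j|S\le(N/\eta)^{O(1)}\,\gamma .\tag{7}$$

All implied constants are absolute.

### 3.2. Fano Factor

We first choose γ = |j|. Since $x_t$ is an integer, a given value of y can occur only at times T spaced by 1/|j|. The probability density of y is therefore at most

$$\frac\gamma{|j|}\sum_{n\ge0}\mathrm e^{-n\gamma/|j|}<2 .$$

Plancherel's theorem gives $\int_{\mathbb R}|\varphi|^2\,\mathrm ds\le4\pi$. Comparing with Eq. (6) at the largest admissible S, we find

$$|j|\le\Theta_1d,\qquad\Theta_1\equiv(4\pi\Theta^2)^2 .\tag{8}$$

This is the second inequality in Eq. (2).

### 3.3. Uncertainty Product

If σ ≥ d, then Eq. (8) gives $j^2\le\Theta_1^2\,\sigma d$.

If σ < d, we choose γ = σ and $S=\sqrt{\sigma/(\Theta_1d)}$. Then S ≤ 1, and |j|S² ≤ γ by Eq. (8). This value of S is admissible in Eq. (6), so Eq. (7) applies with η = 1/Θ. It yields

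$$j^2\le(N\Theta)^{O(1)}\,\Theta_1\,\sigma d .$$

In both cases the prefactor is $N^{O(\log N)}$, which proves Eq. (2).

## 4. Conclusion and Perspectives

A trade-off between dissipation and fluctuations survives in every finite quantum system, and coherence can weaken it by at most a quasi-polynomial factor. Reaching a small uncertainty product ε requires at least $\exp[c\sqrt{\log(1/\varepsilon)}]$ levels, with an absolute constant c > 0. For n qubits with arbitrary interactions and collective jumps, the product is at least $\mathrm e^{-O(n^2)}$.

Three limitations remain. We have not optimized C, so our bound does not test the numerical values for N ≤ 4. We do not cover sums of currents with incommensurate weights, since Sec. 3.2 and Appendix B use that the count is an integer. Finally, we have not proved a power-law lower bound, which the ring clock [6] would suggest. The extra logarithm in our exponent arises only in Appendix A.2, where each halving of the dimension costs a power of N. Reducing this cost to a constant would give $\mathcal P^N_{\min}\ge N^{-O(1)}$.

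## Appendix A. Concentration of the Count

In this appendix, ‖·‖ and ⟨·,·⟩ are the Hilbert–Schmidt norm and inner product, and $a\lesssim b$ means $a\le N^{O(1)}b$.

The variance d describes the counting statistics only for s → 0. We carry this information to finite s by doubling s repeatedly. Doubling is almost lossless unless the system has a slowly relaxing mode, and every such mode lets us lower the dimension.

### A.1. Energy functional

Let w label the quantum-jump trajectories of duration T, with Kraus operators $K_w$ and values $y_w$ of y. Sums over w include integrals. We define

$$M_w\equiv\rho^{-1/4}K_w\rho^{1/4},\qquad\Phi_s(X)\equiv\sum_w\mathrm e^{isy_w}M_wXM_w^\dagger,\qquad\xi\equiv\rho^{1/2}.$$

The probability of w is $P_w=\operatorname{tr}[\xi M_w\xi M_w^\dagger]$. The map $\Phi_s$ is similar to $\gamma(\gamma+ijs-\mathsf L_s)^{-1}$. It thus has an eigenvalue $1-ds^2/2\gamma+O(s^3)$, whose normalized eigenvector tends to ξ.

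For a subspace Q and a matrix V ≥ 0, we assign to each matrix X supported on Q the energy

$$\mathcal E_s(X)\equiv\|X\|^2-\operatorname{Re}\langle X,\Phi_sX\rangle+\tfrac12\operatorname{tr}[V(XX^\dagger+X^\dagger X)].$$

Its minimum over such X with ‖X‖ = 1 is denoted by E(s). Shrinking Q or increasing V can only raise E(s). Moreover, $\mathcal E_{-s}(X^\dagger)=\mathcal E_s(X)$.

Both $\Phi_0$ and its adjoint fix ξ > 0. Their average is completely positive and therefore has spectral radius one. Hence $\mathcal E_0\ge0$.

Our basic tool is the inequality behind spin reflection positivity [12] and noncommutative Dirichlet forms [13]. Write $|X|=(X^\dagger X)^{1/2}$, and let $X=\sum_ax_a|l_a\rangle\langle r_a|$ be a singular value decomposition of a possibly rectangular matrix. Then

$$\operatorname{tr}[X^\dagger MXM'^\dagger]=\sum_{a,b}x_ax_b\,\langle l_a|M|l_b\rangle\,\langle r_a|M'|r_b\rangle^* ,$$

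so that

$$2\big|\operatorname{tr}[X^\dagger MXM'^\dagger]\big|\le\operatorname{tr}\big[|X^\dagger|M|X^\dagger|M^\dagger\big]+\operatorname{tr}\big[|X|M'|X|M'^\dagger\big].\tag{A1}$$

It follows that

$$\mathcal E_0(|X|)+\mathcal E_0(|X^\dagger|)\le2\mathcal E_s(X),\qquad\mathcal E_0(Y_+)+\mathcal E_0(Y_-)\le\mathcal E_0(Y).\tag{A2}$$

Here $Y_\pm$ are the positive and negative parts of a Hermitian Y, and the second inequality follows from the first by the parallelogram law. In particular, E(s) ≥ E(0).

Next, let R = (A B) be a row of two square matrices. The upper right block of |R| is

$$A\star B\equiv A^\dagger(AA^\dagger+BB^\dagger)^{-1/2}B,$$

with the inverse taken on the support. This product has three properties:

$$\mathcal E_{b-a}(A\star B)\le\mathcal E_a(A)+\mathcal E_b(B),\tag{A3}$$

$$\|A\star B-A'\star B'\|^2\le\|A-A'\|^2+\|B-B'\|^2,\tag{A4}$$

$$\tfrac13\|A^\dagger B\|\le\|A\star B\|\le1\qquad\text{if }\|A\|,\|B\|\le1 .\tag{A5}$$

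For Eq. (A3), apply Eq. (A1) to R with $M=M_w$ and $M'=\mathrm e^{-iay_w}M_w\oplus\mathrm e^{-iby_w}M_w$. Then sum over w, and drop the non-negative energies of $|R^\dagger|$ and of the diagonal blocks of |R|.

Equation (A4) follows from the Araki–Yamagami inequality $\||R|-|R'|\|^2\le2\|R-R'\|^2$ [14].

For Eq. (A5), the identity $|R|^2=R^\dagger R$ gives $A^\dagger B=D_1(A\star B)+(A\star B)D_2$. The diagonal blocks $D_1,D_2$ have operator norm at most √2. The upper bound holds because $(AA^\dagger+BB^\dagger)^{-1/2}B$ is a contraction.

Equations (A2) and (A3) also hold for the shifted energy $\tilde{\mathcal E}_s\equiv\mathcal E_s-E(0)\|\cdot\|^2$, since it is non-negative at s = 0.

### A.2. Changing the scale

We prove the following claim for the full space and V = 0.

*There is $\Theta_0=N^{O(\log N)}\ge1$ with the following property. Suppose that $E(s)\le vs^2$ for all sufficiently small |s|, where v > 0. Then, for every $S_*>0$, we have $E(s)\le\Theta_0vS_*^2$ on a subset of $[-2S_*,2S_*]$ of measure at least $S_*/\Theta_0$.*

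We maintain a subspace Q, a matrix V ≥ 0, numbers S and κ, and a symmetric set 𝒮 ⊂ [−S, S] on which E(s) ≤ κ. We start with the full space, V = 0, a small $S<S_*$, 𝒮 = [−S, S] and κ = vS². We stop as soon as $S\ge S_*$.

Normalized minimizers are denoted by $X_s$. They are chosen measurably, with $X_{-s}=X_s^\dagger$. A bar denotes the average over 𝒮, and τ ≡ c/N with a small absolute constant c.

Let $E_1$ be the second eigenvalue of the form $\mathcal E_0$, with $E_1=\infty$ if dim Q = 1. For dim Q > 1, the first two eigenvectors can be chosen Hermitian, and their real span contains a traceless Y ≠ 0. As in Cheeger-type arguments (see Ref. [15] for a quantum version), we split Y by its sign. Both parts satisfy $\|Y_\pm\|\ge\|Y\|/(2\sqrt N)$. By Eq. (A2), normalizing the part of smaller rank gives a matrix W with

$$W\ge0,\qquad\|W\|=1,\qquad\operatorname{rank}W\le\tfrac12\dim Q,\qquad\mathcal E_0(W)\le4NE_1 .\tag{A6}$$

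We use three operations.

**Halving.** Suppose that $\mathcal E_0(W)\lesssim\kappa$ and $\overline{\|WX_s\|^2}\gtrsim1$. By Eqs. (A3) and (A5), the matrices $B_s\equiv W\star X_s$ obey $\mathcal E_s(B_s)\lesssim\kappa$ and $\overline{\|B_s\|^2}\gtrsim1$. The average of $\|B_sB_{s'}^\dagger\|^2$ over both s and s′ is

$$\operatorname{tr}\Big[\big(\overline{B_s^\dagger B_s}\big)^2\Big]\ge\frac1N\Big(\overline{\|B_s\|^2}\Big)^2\gtrsim1 .$$

Hence there is an s′ such that $\|B_s^\dagger\star B_{s'}^\dagger\|\gtrsim1$ for a fraction ≳ 1 of all s ∈ 𝒮. These matrices are supported on the range of W, and their energy $\mathcal E_{s-s'}$ is ≲ κ.

We replace Q by the range of W, 𝒮 by the resulting set of values ±(s − s′), and S by 2S. Both κ and |𝒮| deteriorate by at most a factor $N^{O(1)}$.

**Doubling.** Suppose that $\kappa\le5\tau^2E_1$. The ground state $X_0$ of $\mathcal E_0$ is then unique, and by Eq. (A2) it can be taken positive semidefinite. The same equation shows that $|X_s|$ and $|X_s^\dagger|$ have energy at most 2κ. The spectral gap therefore gives

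$$\big\||X_s|-X_0\big\|\le\delta,\qquad\big\||X_s^\dagger|-X_0\big\|\le\delta,\qquad\delta\equiv\sqrt{8\kappa/E_1}.\tag{A7}$$

Write $X_s=|X_s^\dagger|U=U|X_s|$ with U unitary on Q. Since $(X_0U^\dagger)\star(X_0U)=UX_0U/\sqrt2$, Eq. (A4) yields $\|X_s^\dagger\star X_s\|\ge(1-2\delta)/\sqrt2$. With Eq. (A3), we obtain

$$E(2s)\le4\kappa\,(1-2\delta)^{-2}.$$

We replace 𝒮 by 2𝒮, S by 2S, and κ by this bound. In consecutive doublings, δ grows geometrically and stays O(τ). An entire run of doublings thus changes κ/S² only by a factor 1 + O(τ).

**Removal.** Suppose that $\tau^2E_1\le\kappa\le5\tau^2E_1$ and $\langle W,X_0\rangle\le\tau^3$. The matrix $X_0-2\tau^3W$ has negative overlap with W. Its positive part Z therefore has rank smaller than dim Q. By Eqs. (A2) and (A6),

$$\|Z-X_0\|\le2\tau^3,\qquad\tilde{\mathcal E}_0(Z)\le4\tau^6\,\tilde{\mathcal E}_0(W)\le\tau^3\kappa .$$

Put $F\equiv Z/\sqrt\tau$ and $X_s'\equiv(F\star X_s)^\dagger\star F$. This matrix is supported on the range of Z, and Eq. (A3) gives

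$$\tilde{\mathcal E}_s(X_s')\le\tilde{\mathcal E}_s(X_s)+2\tau^2\kappa .$$

By Eq. (A7), $X_s$ lies within O(τ) of both ZU and UZ. Furthermore,

$$F\star(ZU)=(1+\tau)^{-1/2}ZU,\qquad(UZ)^\dagger\star F=(1+\tau)^{-1/2}UZ .$$

Two applications of Eq. (A4) now give $\|X_s'-X_s\|=O(\tau)$. We may therefore replace Q by the range of Z, at the cost of a factor 1 + O(τ) in κ.

**The procedure.** The operations are arranged in rounds. At the start of a round, we restrict Q to the support of $G\equiv\overline{X_sX_s^\dagger}$ and add the penalty $\tau^2\kappa\,G^{-1}/N$ to V. This raises the average energy of the $X_s$ by at most τ²κ. By Markov's inequality, E(s) ≤ (1 + τ)κ on a fraction 1 − τ of 𝒮. We update 𝒮 and κ accordingly, form $E_1$ and W for the penalized energy, and distinguish three cases.

1. *$\kappa\ge\tau^8E_1$.* The penalty and Eq. (A6) imply $\operatorname{tr}[W^2G^{-1}]\lesssim1$. The Cauchy–Schwarz inequality gives $\operatorname{tr}[W^2G]\gtrsim1$, which is the overlap required for halving. We undo this round's penalty and halve, using the $X_s$ and the set 𝒮 that define G.

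2. *$\kappa<\tau^8E_1$ and $\langle W,X_0\rangle>\tau^3$.* We double until $\kappa\ge\tau^8E_1$. Then $\mathcal E_0(W)\lesssim\kappa$, and δ ≤ τ³/2 in Eq. (A7). Hence $\|WX_s\|\ge\operatorname{tr}[W|X_s^\dagger|]/\sqrt N\gtrsim1$, and we halve.

3. *$\kappa<\tau^8E_1$ and $\langle W,X_0\rangle\le\tau^3$.* We double until $\kappa\ge\tau^2E_1$ and then remove.

If dim Q = 1, we simply keep doubling.

Every completed round lowers dim Q, so there are at most N rounds and at most log₂N halvings. Each round changes κ/S² and |𝒮|/S by factors 1 + O(1/N), apart from a factor $N^{O(1)}$ for each halving. No operation more than doubles S, so the procedure ends with $S_*\le S<2S_*$. The final E(s) is an upper bound on the original one, which proves the claim.

### A.3. Return to the stationary process

The minimizers found above might describe trajectories that hardly ever occur. We exclude this possibility by adding noise to such trajectories.

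Given S as in Eq. (6), put

$$S_*=\frac S4,\qquad v=\frac1{4\Theta_0S_*^2},\qquad u=\frac{48\,\Theta_0^2}{S_*^2},\qquad\beta=\frac v{2u}=\frac1{384\,\Theta_0^3}.$$

If $\Theta\ge\Theta_0$, then d/γ ≤ v. Let 𝒢 be the set of trajectories with $P_w\ge\beta\|M_w\|^2/N$. Since $\sum_w\|M_w\|^2=\langle1,\Phi_01\rangle\le N$, its complement has probability at most β.

For w ∉ 𝒢, we add to $y_w$ an independent Gaussian variable of mean zero and variance u. This only enlarges the set of trajectory labels, so Appendix A.2 still applies. The map $\Phi_s$ becomes $\Phi_s^{\mathcal G}+\mathrm e^{-us^2/2}\Phi_s^{\mathcal G^c}$, where the superscript restricts the sum over w.

Evaluating the new energy on the eigenvector from Appendix A.1 gives

$$E(s)\le(d/\gamma+\beta u)\,s^2/2+o(s^2)\le vs^2$$

for small s. Hence E(s) ≤ 1/4 on a set 𝒮 ⊂ [−S/2, S/2] of measure at least $S_*/\Theta_0$.

On at least half of 𝒮, we have $|s|\ge S_*/(4\Theta_0)$ and thus $\mathrm e^{-us^2/2}\le1/4$. By Eq. (A1), $|\langle X,\Phi_s^{\mathcal G^c}X\rangle|\le\|X\|^2$. For these s, the map $\Phi_s^{\mathcal G}$ therefore has norm at least 1/2. Its squared Hilbert–Schmidt norm then satisfies

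$$\sum_{w,w'\in\mathcal G}\mathrm e^{is(y_w-y_{w'})}\big|\operatorname{tr}[M_{w'}^\dagger M_w]\big|^2\ge\frac14 .$$

The left-hand side is non-negative for all s. We integrate it against the triangle function $(1-|s|/S)_+$, whose Fourier transform is non-negative. We may then use $|\operatorname{tr}[M_{w'}^\dagger M_w]|^2\le(N/\beta)^2P_wP_{w'}$ term by term and extend the sums to all trajectories. The result is

$$\frac{|\mathcal S|}{16}\le\Big(\frac N\beta\Big)^2\int_{-S}^S|\varphi(s)|^2\,\mathrm ds .$$

This is Eq. (6) with $\Theta=64\,\Theta_0(N/\beta)^2$.

## Appendix B. Spreading of the Count

In this appendix, ‖·‖ is the operator norm, $\langle Y,B\rangle=\operatorname{tr}[Y^\dagger B]$, and $a\lesssim b$ means $a\le(N/\eta)^{O(1)}b$.

From a concentrated count, we construct an observable ϕ that compensates the counted jumps and that the Hamiltonian drives at the rate j. We then deform ϕ until it has integer eigenvalues and almost commutes with ρ. The Hamiltonian can drive such an observable only slowly.

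### B.1. Norms and product rules

We use a differential calculus in the spirit of Ref. [16]. Each matrix carries a real label s, its *twist*. Twists add under multiplication and change sign under the adjoint, and ρ is untwisted. For matrices of twist s, and for any family $F=(F_k)$, we define

$$\partial_kB\equiv\mathrm e^{is\nu_k}BL_k-L_kB,\qquad\nabla_kY\equiv\mathrm e^{is\nu_k-A_k}YL_k-L_kY,$$

$$|F|^2\equiv\sum_{k,a,b}m_{kab}\,|(F_k)_{ab}|^2,\qquad|F|_*^2\equiv\sum_{k,a,b}|(F_k)_{ab}|^2/m_{kab}.$$

The pairing of the jumps implies $|\partial B^\dagger|=|\partial B|$ and $|\nabla Y^\dagger|_*=|\nabla Y|_*$. It also shows that the Heisenberg generator, defined by $\operatorname{tr}[B\,\mathsf L_sX]=\operatorname{tr}[(\mathsf L_s^\dagger B)X]$, satisfies

$$\langle Y,\mathsf L_s^\dagger B\rangle=\langle Y,i[H,B]\rangle-\tfrac12\sum_k\langle\nabla_kY,\partial_kB\rangle .\tag{B1}$$

Equation (5) gives $|\nabla\rho|_*^2=\sum|(L_k)_{ab}|^2m_{kab}\tanh^2(f_{kab}/2)\le\sigma\le\gamma$. Together with stationarity and Eq. (B1), we obtain, for untwisted Z,

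$$|\nabla\rho|_*^2\lesssim\gamma,\qquad|\langle\rho,[H,Z]\rangle|\lesssim\gamma\|Z\|+\sqrt\gamma\,|\partial Z| .\tag{B2}$$

The first bound is equivalent to

$$\sum_{k,a,b}|(L_k)_{ab}|^2\,m_{kab}\min(1,f_{kab}^2)\lesssim\gamma .\tag{B3}$$

The rest of B.1, as well as B.2 and B.3, uses only the pairing, Eq. (B2) and tr ρ ≤ 1.

A *block algebra* ℬ consists of the block-diagonal matrices for a partition of the eigenvectors of ρ, where $u_a$ varies by at most one within each block. For 0 < w ≤ 1, we obtain such an algebra $\mathcal B_w$ by cutting the ordered list of the $u_a$ at every gap larger than w/N. Its blocks have width at most w.

At a *level* Γ ≥ γ, we set

$$[B]\equiv\|B\|+|\partial B|/\sqrt\Gamma,\qquad[Y]_*\equiv\|\rho^{-1}Y\|+|\nabla Y|_*/\sqrt\Gamma .$$

With $s_B$ and $s_Y$ denoting twists, the product rules read

$$\partial_k(BB')=\mathrm e^{is_B\nu_k}B\,\partial_kB'+(\partial_kB)B',$$

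$$\nabla_k(BY)=\mathrm e^{is_B\nu_k}B\,\nabla_kY+(\partial_kB)Y,\qquad\nabla_k(YB)=\mathrm e^{is_Y\nu_k-A_k}Y\partial_kB+(\nabla_kY)B .$$

On each pair of blocks, the weights $m_{kab}$ agree up to a constant factor. For matrices in ℬ, we therefore have

$$[BB']\lesssim[B][B'],\qquad[BY]_*+[YB]_*\lesssim[B][Y]_*,\qquad[\rho]_*\lesssim1,\qquad[\rho^{-1}Y]\lesssim[Y]_* .\tag{B4}$$

For the last bound, write $Y=\rho B$. On block pairs where some $f_{kab}\le3$, we have $\mathrm e^{-A_k}p_a\gtrsim m_{kab}$, and we solve the rule for ∇(ρB) for ∂B. On the other block pairs, we bound ∂B directly by Eq. (B3).

We call B *conserved with frequency ω*, relative to ℬ and at level Γ, if

$$[B]\lesssim1\qquad\text{and}\qquad|\langle Y,i[H,B]-i\omega B\rangle|\lesssim\Gamma[Y]_*$$

for all Y ∈ ℬ with the twist of B.

Within ℬ, products and adjoints of conserved matrices are conserved, and frequencies behave like twists. Indeed, [H,·] is a derivation, and Eq. (B4) lets us absorb the other factor into Y. The same holds for inverses of norm ≲ 1, by $\partial_kB^{-1}=-\mathrm e^{-is\nu_k}B^{-1}(\partial_kB)B^{-1}$.

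### B.2. Filtering

For a function g, define $(B^g)_{ab}\equiv g(u_a-u_b)B_{ab}$. If $|g'(x)|\le\lambda\mathrm e^{-|x|/2}$, then every matrix B satisfies

$$\|B^g\|\lesssim\|g\|_\infty\|B\|,\qquad|\partial B^g|\lesssim\|g\|_\infty|\partial B|+\lambda\sqrt\gamma\,\|B\| .\tag{B5}$$

The first bound holds entry by entry. For the second, compare $(\partial_kB^g)_{ab}$ with $g(x_2)(\partial_kB)_{ab}$, where $x_2=u_a-u_b-A_k$. The difference consists of two kinds of terms.

- The terms $B_{ac}(L_k)_{cb}[g(x_1)-g(x_2)]$ have $x_1=u_a-u_c$. Here $x_1-x_2=f_{kcb}$ and $m_{kab}\le(1+\mathrm e^{\min x_i})\,m_{kcb}$.
- The terms $(L_k)_{ac}B_{cb}[g(x_1)-g(x_2)]$ have $x_1=u_c-u_b$. Here $x_1-x_2=f_{kac}$ and $m_{kab}\le(1+\mathrm e^{-\max x_i})\,m_{kac}$.

In both cases, $|g(x_1)-g(x_2)|^2$ times the factor in parentheses is $O(\lambda^2)\min(1,|x_1-x_2|^2)$. Equation (B3) then proves Eq. (B5).

Fix a smooth even function χ that equals one on [−1, 1] and vanishes outside [−2, 2], and put h(x) ≡ χ(2Nx/w). Then $B^h\in\mathcal B_w$ for every B.

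*If B is conserved relative to $\mathcal B_w$ at level Γ = γ/w², then so is $B^h$, with the same frequency.*

To prove this, note first that $[B^h]\lesssim1$ by Eq. (B5). For $Y\in\mathcal B_w$, Eqs. (B4) and (B5) give $[Y^h]_*\lesssim[Y]_*$, and we have $\langle Y,B^h\rangle=\langle Y^h,B\rangle$. With $X=Y^\dagger$, it remains to bound

$$\langle Y,[H,B^h]\rangle-\langle Y^h,[H,B]\rangle=\operatorname{tr}[H(B^hX-BX^h)]-\operatorname{tr}[H(XB^h-X^hB)] .$$

The second term has the same form as the first after taking adjoints, so we treat only the first.

Write $X=B'\rho$, so that $[B']\lesssim[Y]_*$. Then $B^hX-BX^h=[\rho,Z]$, where Z is untwisted and

$$Z_{ab}=\sum_c\mu(u_a-u_c,u_c-u_b)\,B_{ac}B'_{cb},\qquad\mu(x,y)\equiv\frac{h(x)-h(y)}{\mathrm e^{x+y}-1}.$$

The function μ is smooth because h is even, and only |y| ≤ w occurs. We expand $\mu(x,y)\chi(y/w)=\sum_ng_n(x)\mathrm e^{iny/w}$ on |y| ≤ πw. Three integrations by parts give

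$$|g_n(x)|\lesssim\frac{\min(1,\mathrm e^{-x/2})}{w(1+|n|)^3},\qquad|g_n'(x)|\lesssim\frac{\mathrm e^{-|x|/2}}{w^2(1+|n|)^3}.$$

Thus $Z=\sum_nB^{g_n}(B')^{e_n}$ with $e_n(y)=\mathrm e^{iny/w}\chi(y/w)$.

We apply Eq. (B5) to both factors and use the product rule. The factor $B^{g_n}$ need not be block diagonal. However, multiplying by its (a,c) entry from the left raises the weight m by at most $1+\mathrm e^{u_a-u_c}$, and the decay of $g_n$ compensates for this. We find $[Z]\lesssim[Y]_*/w$. Equation (B2) now gives

$$|\operatorname{tr}(H[\rho,Z])|\lesssim\sqrt{\gamma\Gamma}\,[Z]\lesssim\Gamma[Y]_* ,$$

as required. If B lies in a block algebra containing $\mathcal B_w$, then so does Z, and Eq. (B2) is needed only on that algebra.

### B.3. Potentials

All matrices in this subsection belong to one block algebra. Put $\Delta_k\phi\equiv\nu_kL_k+[\phi,L_k]$. A Hermitian ϕ is a *potential* at level Γ if

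$$|\Delta\phi|\lesssim\sqrt\Gamma\qquad\text{and}\qquad|\langle Y,[H,\phi]\rangle|\lesssim\Gamma[Y]_*$$

for all untwisted Y.

**Logarithms.** Let W be conserved at level Γ with twist 0 < δ ≤ 1/4 and frequency ω, and let ‖W − 1‖ ≤ 1/4. Let ϕ be the Hermitian part of (log W)/(iδ). We claim that

$$\|\phi\|\le\frac1\delta,\qquad|\Delta\phi|\lesssim\frac{\sqrt\Gamma}\delta,\qquad\Big|\Big\langle Y,i[H,\phi]-\frac\omega\delta\Big\rangle\Big|\lesssim\frac\Gamma\delta\,[Y]_* .\tag{B6}$$

In particular, ϕ is a potential at level Γ/δ² if |ω|δ ≤ Γ.

Let $R_t=(1+t(W-1))^{-1}$, and let $R_{t,k}$ be the same expression with $\mathrm e^{i\delta\nu_k}W$ in place of W. Then

$$(\log W+i\delta\nu_k)L_k-L_k\log W=\int_0^1R_{t,k}(\partial_kW)R_t\,\mathrm dt ,$$

which bounds Δϕ. Moreover, $\langle Y,[H,\log W]\rangle=\langle Y',[H,W]\rangle$ and $\langle Y',W\rangle=\langle Y,1\rangle$, where $Y'=\int_0^1R_t^\dagger YR_t^\dagger\,\mathrm dt$.

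Replacing $R_t$ by $R_{t,k}$ multiplies Y′ by $\mathrm e^{i\delta\nu_k}$. Assigning Y′ the twist δ, we thus have

$$\nabla_kY'=\int_0^1\big(\mathrm e^{-A_k}R_{t,k}^\dagger YR_{t,k}^\dagger L_k-L_kR_t^\dagger YR_t^\dagger\big)\,\mathrm dt .$$

We move $L_k$ through the three factors, using $R_{t,k}^\dagger L_k-L_kR_t^\dagger=-tR_{t,k}^\dagger(\partial_kW^\dagger)R_t^\dagger$. This gives $[Y']_*\lesssim[Y]_*$. Conservation of W, followed by taking Hermitian parts, proves Eq. (B6).

**Exponentials.** Let ϕ be a potential, and give $\mathrm e^{it\phi}$ the twist t. Duhamel's formula yields

$$\partial_k\mathrm e^{it\phi}=i\int_0^t\mathrm e^{ir(\phi+\nu_k)}(\Delta_k\phi)\,\mathrm e^{i(t-r)\phi}\,\mathrm dr ,\qquad[H,\mathrm e^{it\phi}]=i\int_0^t\mathrm e^{ir\phi}[H,\phi]\,\mathrm e^{i(t-r)\phi}\,\mathrm dr .$$

Hence $[\mathrm e^{it\phi}]\lesssim1+|t|$. For |t| ≲ 1, the matrix $\mathrm e^{it\phi}$ is conserved with frequency zero.

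**Reduction modulo M.** Let M = 1 or M = 8N. Taken modulo M, the eigenvalues of a potential ϕ leave a free arc of length at least M/N. Choose a smooth real M-periodic function

$$a(x)=\sum_nc_n\mathrm e^{it_nx},\qquad t_n=2\pi n/M,$$

such that a(x) − x ∈ Mℤ outside the middle half of this arc and $\sum_n|c_n|(1+|n|)^3\lesssim1$. Near the spectrum of ϕ, the difference $a(x+\nu_k)-a(x)$ equals $\nu_k$ for M = 8N and vanishes for M = 1. Therefore

$$a(\phi+\nu_k)L_k-L_ka(\phi)=\sum_nc_n\,\partial_k\mathrm e^{it_n\phi}$$

equals $\Delta_ka(\phi)$ in the first case and $[a(\phi),L_k]$ in the second. This family has norm $\lesssim\sqrt\Gamma$.

Next, $\langle Y,[H,a(\phi)]\rangle=\langle Y',[H,\phi]\rangle$ with

$$Y'=-i\sum_nc_n^*\int_0^{t_n}\mathrm e^{-ir\phi}\,Y\,\mathrm e^{-i(t_n-r)\phi}\,\mathrm dr .$$

In the eigenbasis of ϕ, this operation multiplies Y by the divided differences of a, which do not change under $\phi\to\phi+\nu_k$. The untwisted gradient of Y′ is thus the sum of the gradients of its terms, each taken with its twist $-t_n$. Equation (B4) gives $[Y']_*\lesssim[Y]_*$.

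We conclude that, for M = 8N, a(ϕ) is a potential of norm ≲ 1. For M = 1, ϕ − a(ϕ) is a potential with integer eigenvalues.

### B.4. Proof of Eq. (7)

**Two nearby conserved matrices.** The matrix

$$U_s\equiv\sum_w\mathrm e^{isy_w}K_w^\dagger K_w=\gamma(\gamma+ijs-\mathsf L_s^\dagger)^{-1}1$$

satisfies $\|U_s\|\le1$, $\operatorname{tr}[\rho U_s]=\varphi(s)$ and $\mathsf L_s^\dagger U_s=ijsU_s+\gamma(U_s-1)$. We give it the twist s. Stationarity implies

$$\sum_k\operatorname{tr}[\rho\,(\partial_kU_s)^\dagger\partial_kU_s]=-2\operatorname{Re}\operatorname{tr}[\rho\,U_s^\dagger\mathsf L_s^\dagger U_s]\le4\gamma .$$

Adding the same bound for $U_s^\dagger$ gives $|\partial U_s|^2\le8\gamma$. By Eq. (B1), $U_s$ is conserved at level γ with frequency js.

The entries of $U_s$ are ratios of polynomials of degree O(N²) in s and $\mathrm e^{\pm is}$. We use Tijdeman's theorem [17]: a nonzero exponential polynomial $\sum_lq_l(z)\mathrm e^{\omega_lz}$ with n coefficients in total has $O(n+R\max_l|\omega_l|)$ zeros in any disc of radius R. The real and imaginary parts of each entry are therefore constant or take each value at most $N^{O(1)}$ times on [−2, 2]. Since they are bounded by one, their total variation is $N^{O(1)}$. For 0 < δ ≤ S, it follows that

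$$\int_{-S}^S\|U_{s+\delta}-U_s\|\,\mathrm ds\lesssim\delta .$$

By the hypothesis of Eq. (7), |φ|² ≥ η/4 on a set of measure at least ηS/2. This set thus contains a point s with $\|U_{s+\delta}-U_s\|\lesssim\delta/S$.

Filtering with w = 1 gives conserved matrices $B_1=U_s^h$ and $B_2=U_{s+\delta}^h$ in $\mathcal B_1$. They satisfy

$$|\operatorname{tr}[\rho B_1]|^2\ge\eta/4,\qquad\|B_2-B_1\|\lesssim\delta/S .$$

**Restriction to a subspace.** The matrix $G\equiv B_1^\dagger B_1$ is untwisted and conserved with frequency zero, and tr[ρG] ≥ η/4. Choose a threshold in [η/16, η/8] at distance ≳ 1 from its spectrum. Let P project onto the eigenvalues above this threshold. Then tr[ρP] ≳ 1. As a contour integral of resolvents of G, the projector P is also conserved with frequency zero. Hence

$$W\equiv(G+1-P)^{-1}PB_1^\dagger B_2P$$

is conserved with twist δ and frequency jδ, and $\|W-P\|\lesssim\delta/S$. We now fix δ = S(η/N)^{C₁}, with an absolute constant C₁ so large that δ ≤ 1/4 and ‖W − P‖ ≤ 1/4.

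We compress the system to the range of P, setting

$$H'=PHP,\qquad L_k'=PL_kP,\qquad\rho'=P\rho P,\qquad\mathcal B'=P\mathcal B_1P .$$

The pairing is preserved, and ℬ′ is a block algebra for ρ′ with comparable weights m. For matrices in ℬ′, the old and new derivatives differ only by terms containing ∂P. The old and new versions of [·] and $[\cdot]_*$ thus agree up to factors ≲ 1. Also, $\langle Y,[H,B]\rangle=\langle Y,[H',B]\rangle$ for Y, B ∈ ℬ′.

It follows that W remains conserved and that the first bound in Eq. (B2) holds for ρ′. The second holds for Z ∈ ℬ′ because

$$\langle\rho',[H',Z]\rangle=\langle\rho,[H,Z]\rangle-\langle\rho Z^\dagger+Z^\dagger\rho,[H,P]\rangle .$$

From here on we work in the compressed system and drop the primes, keeping in mind that 1 ≲ tr ρ ≤ 1.

**Deforming the potential.** Let Γ ≡ γ/δ² and $J(\phi)\equiv\langle\rho,i[H,\phi]\rangle$. Since |j|δ² ≤ γ, the logarithm of W gives a potential $\phi_0$ at level Γ. Taking Y = ρ in Eq. (B6), applied at level γ, shows that

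$$|J(\phi_0)-j\operatorname{tr}\rho|\lesssim\gamma/\delta .\tag{B7}$$

We transform $\phi_0$ in three steps.

1. Reduction modulo 8N gives a potential $\phi_1$ of norm ≲ 1.
2. We filter $\mathrm e^{it\phi_1}$ with w = δ, choosing t ≳ 1 small enough that t ≤ 1/4 and the result lies within 1/4 of the identity. Its logarithm gives a potential $\phi_2\in\mathcal B_\delta$ of norm ≲ 1.
3. Reduction modulo 1 gives a potential $\phi_3\in\mathcal B_\delta$ of norm ≲ 1 with integer eigenvalues.

All these potentials have level Γ, up to factors ≲ 1. The untwisted matrix $Z=\phi_0-\phi_3$ has $\|Z\|\lesssim1/\delta$ and $\partial Z=\Delta\phi_0-\Delta\phi_3$. Equation (B2) therefore gives

$$|J(\phi_0)-J(\phi_3)|\lesssim\gamma/\delta .\tag{B8}$$

**The final estimate.** Put $V_t=\mathrm e^{it\phi_3}$. Because $\phi_3$ has integer eigenvalues, it commutes with

$$\bar\rho\equiv\frac1{2\pi}\int_0^{2\pi}V_t\rho V_t^\dagger\,\mathrm dt .$$

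Hence $J(\phi_3)=\langle\rho-\bar\rho,i[H,\phi_3]\rangle$. Since $V_t\in\mathcal B_\delta$, we can write

$$V_t\rho V_t^\dagger-\rho=V_t^g\,\rho\,V_t^\dagger,\qquad g(x)\equiv(1-\mathrm e^x)\,\chi(x/\delta).$$

This function has $\|g\|_\infty\lesssim\delta$ and λ ≲ 1. At level Γ, Eq. (B5) gives $[V_t^g]\lesssim\delta$, and Eq. (B4) gives $[\rho-\bar\rho]_*\lesssim\delta$. The definition of a potential then yields

$$|J(\phi_3)|\lesssim\Gamma\delta=\gamma/\delta .$$

Together with Eqs. (B7) and (B8), this shows that |j|δ ≲ γ. Since δ ≳ S, Eq. (7) follows.
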